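\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Optimal stability for inhomogeneous Dirichlet problems]{Optimal stability of Dirichlet problems for reflected fractional $p$-Laplace-type equations in doubling metric measure spaces}
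\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kline, Li and Shanmugalingam proved that the Dirichlet problem for a fractional $p$-Laplace-type operator on a bounded doubling space $Z$ is well posed in the Besov class $B^\theta_{p,p}$. We determine the optimal rate at which the solution depends on the boundary data. In the Besov norm the H\"older exponent is $\gamma=\min\{2/p,p/2\}$. In the $L^p$-norm it is $\gamma$, $1/p+\gamma/p'$ or $1$, according as $\theta p$ is less than, equal to or greater than the dimension of $Z$. These exponents are attained on Ahlfors regular spaces for every $p$, every $\theta$ and every dimension. Moreover, in each admissible space with at least two boundary points, $\gamma$ is the best Besov exponent for all $\theta$ sufficiently close to the threshold for the existence of traces.
\end{abstract}

\maketitle

\section{Introduction}

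This paper is concerned with how the solution of a nonlinear nonlocal Dirichlet problem depends on its data. The setting is that of Kline, Li and Shanmugalingam~\cite{KLS}. Thus $(Z,d,\nu)$ is a bounded, locally compact, non-complete metric space with a doubling measure, and $\partial Z=\overline Z\setminus Z$ carries a measure $\pi$ that is $\sigma$-codimensional with respect to $\nu$ for some $\sigma>0$. For $\max\{1,\sigma\}<p<\infty$ and $\sigma/p<\theta<1$ we write
\[
\cB=B^\theta_{p,p}(\overline Z,\nu),\qquad \cB_\partial=B^{\theta-\sigma/p}_{p,p}(\partial Z,\pi),
\]
both with their full norms. We let $T_Z:\cB\to\cB_\partial$ be the trace operator and put $\cB_0=\ker T_Z$. Given $f\in\cB_\partial$ and $G\in\cB_0^*$, the $(f,G)$-Dirichlet problem asks for $u\in\cB$ such that
\begin{equation}\label{eq:problem}
\cE_T(u,v)=G(v)\quad\text{for all }v\in\cB_0,\qquad T_Zu=f.
\end{equation}
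Here $\cE_T$ is the form introduced in~\cite{CKKSS}, following the idea of~\cite{CS}, by means of $p$-harmonic extension to the hyperbolic filling of $\overline Z$ constructed in~\cite{BBS}. The norm of $\cB_0^*$ is denoted by $\|\cdot\|_*$. A function $G\in L^{p'}(Z,\nu)$ acts by integration, and $\|G\|_*\le\|G\|_{L^{p'}(Z,\nu)}$.

The well-posedness theorem \cite[Theorem~1.3]{KLS} states that, for $G\in L^{p'}(Z,\nu)$, the solution exists, is unique, satisfies a comparison principle and depends continuously on $(f,G)$. Its proof gives a rate. By \cite[Propositions~6.3 and~6.8]{KLS}, on bounded sets of data the solution is H\"older continuous in $f$ with exponent $\min\{1/p,1/2\}$, and in $G$ with exponent $\min\{1,1/(p-1)\}$. Stability for the problem without boundary was proved in~\cite{CKKSS}, and stability for the local $p$-Poisson equation in metric spaces was recently studied in~\cite{CT}.

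Our aim is to replace the continuity statement by optimal estimates. Put
\[
\gamma=\min\Bigl\{\frac2p,\frac p2\Bigr\},\qquad \gamma^*=\frac1p+\frac{\gamma}{p'}.
\]
If $p\ne2$, then $\min\{1/p,1/2\}<\gamma<\gamma^*<1$. We call the data $(f,G)$ \emph{normalized} if $\|f\|_{\cB_\partial}\le1$ and $\|G\|_*\le1$. This is no restriction, as \eqref{eq:problem} is invariant under $(u,f,G)\mapsto(\lambda u,\lambda f,\lambda^{p-1}G)$ for $\lambda>0$.

\begin{thm}\label{thm:Besov}
Let $u_1,u_2$ solve \eqref{eq:problem} with normalized data $(f_1,G_1)$ and $(f_2,G_2)$. Then
\begin{equation}\label{eq:Besov}
\|u_1-u_2\|_{\cB}\le C\Bigl(\|f_1-f_2\|_{\cB_\partial}^{\gamma}+\|G_1-G_2\|_*^{\min\{1,1/(p-1)\}}\Bigr).
\end{equation}
\end{thm}

The exponent of $\|G_1-G_2\|_*$ is that of~\cite{KLS}, now for a weaker norm, and it is optimal in every space by homogeneity (Remark~\ref{rem:G}). The exponent $\gamma$ is familiar from Bj\"ornest\aa l's work~\cite{Bj} on metric projections onto subspaces of $L^p$, and the short proof of Theorem~\ref{thm:Besov} rests on the same combination of uniform convexity and uniform smoothness. That argument uses nothing specific to the Dirichlet problem. The main question is therefore whether the comparison principle and the regularity of $\partial Z$ give more. In weaker norms they do, provided that the dimension is not too large.

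\begin{thm}\label{thm:Lebesgue}
Suppose that $\nu(B(z,r))\ge c\,r^Q$ for all $z\in\overline Z$ and $0<r\le1$. Let $u_1,u_2$ solve \eqref{eq:problem} with normalized data $(f_1,G)$ and $(f_2,G)$, and let $t=\|f_1-f_2\|_{\cB_\partial}$.
\begin{enumerate}
\item If $\theta p<Q$, then $\|u_1-u_2\|_{L^p(Z,\nu)}\le Ct^\gamma$.
\item If $\theta p=Q$, then for $\nu$-a.e.\ $z\in Z$,
\[
|u_1(z)-u_2(z)|\le Ct^{\gamma^*}+Ct\Bigl(\log\frac3{\dist(z,\partial Z)}\Bigr)^{1/p'},
\]
where the metric is scaled so that $\diam Z<1$. In particular, $\|u_1-u_2\|_{L^q(Z,\nu)}\le C_q\,t^{\gamma^*}$ for every $q<\infty$.
\item If $\theta p>Q$, then $\|u_1-u_2\|_{L^\infty(Z,\nu)}\le Ct$.
\end{enumerate}
\end{thm}

Adding a constant to $f$ shows that no exponent can exceed $1$. This settles the optimality of Claim~(3), and of all the exponents when $p=2$. The next theorem shows that the remaining estimates cannot be improved either, not even by a factor tending to zero. We say that an exponent $a$ is \emph{attained} in a norm $\|\cdot\|$ if there are $c>0$ and arbitrarily small $t>0$ for which some normalized data $(f_1,G)$ and $(f_2,G)$ satisfy
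\[
\|f_1-f_2\|_{\cB_\partial}\le t\qquad\text{and}\qquad\|u_1-u_2\|\ge c\,t^a.
\]

\begin{thm}\label{thm:Cantor}
Let $1<p<\infty$ with $p\ne2$, let $0<\theta<1$ and let $Q>0$. For a dense set of $\sigma\in(0,\min\{Q,\theta p\})$ there are an Ahlfors $Q$-regular space $Z$ with $\sigma$-codimensional boundary and a hyperbolic filling of $\overline Z$ for which the following hold.
\begin{enumerate}
\item The exponent $\gamma$ is attained in $\cB$. One can take $G=0$ unless $p>2$ and $\theta p>Q$. In that case one can take $\|G\|_{L^\infty(Z,\nu)}\le1$ if $\sigma<\theta p'$.
\item If $\theta p<Q$, then $\gamma$ is attained in $L^1(Z,\nu)$, with $G=0$.
\item If $\theta p=Q$, then $\gamma^*$ is attained in $L^1(Z,\nu)$, with $G=0$.
\end{enumerate}
\end{thm}

Thus the best $L^p$-exponent over spaces of dimension $Q$ jumps twice as $\theta p$ passes through $Q$. For $p=4$, for instance, its three values are $1/2$, $5/8$ and $1$, while the exponent obtained in~\cite{KLS} is $1/4$.

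The spaces in Theorem~\ref{thm:Cantor} are of Cantor type. Our last result shows that the exponent $\gamma$ is not peculiar to them. It applies, for example, to smooth Euclidean domains, to Rickman's rug, and to the Sierpi\'nski carpet with one side removed.

\begin{thm}\label{thm:every}
Let $(Z,d,\nu)$ and $\pi$ be arbitrary as above, with $\partial Z$ containing at least two points. Fix any hyperbolic filling of $\overline Z$ and any $p>\max\{1,\sigma\}$ with $p\ne2$. Then there is $\theta_0>\sigma/p$ such that, for every $\theta\in(\sigma/p,\theta_0)$, estimate \eqref{eq:Besov} fails if $\gamma$ is replaced by any larger number, even when $G_1=G_2$.
\end{thm}

The lower bounds come from one mechanism. The difference of two solutions behaves like a potential in an electrical network whose conductances are proportional to $|\nabla\overline u_1|^{p-2}$, where $\overline u_1$ is the extension of $u_1$ to the filling. We choose $u_1$ so that the cheapest place for this potential to drop is a set of edges of very large $p$-capacity. On Cantor sets such solutions can be written down. In a general filling they cannot, and we use decay estimates together with, for $p>2$, a random choice of $G$.

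Two refinements are not settled here. We do not know whether one can take $\theta_0=1$ in every individual space. Nor do we know the best Besov exponent for the special data $G=0$ when $p>2$ and $\theta p>Q$.

Section~\ref{sec:prelim} describes the filling and the Dirichlet problem. Theorems~\ref{thm:Besov} and~\ref{thm:Lebesgue} are proved in Sections~\ref{sec:Besov} and~\ref{sec:Lebesgue}, and Theorems~\ref{thm:Cantor} and~\ref{thm:every} in Sections~\ref{sec:Cantor} and~\ref{sec:every}.

\section{Preliminaries}\label{sec:prelim}

The constants in $\lesssim$ and $\simeq$ may depend on the space, the filling, $p$ and $\theta$, but not on the data or on indices such as $j$, $k$ and $N$. We write $J(a)=|a|^{p-2}a$.

\subsection{Standing assumptions}
We scale the metric so that $\diam Z<1$ and extend $\nu$ by zero to $\partial Z$. The codimension assumption means that
\[
\pi(B(\xi,r))\simeq r^{-\sigma}\nu(B(\xi,r)),\qquad \xi\in\partial Z,\ 0<r\le1 .
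\]
It implies that for such $\xi$ and $r$, and for $0<\lambda\le1$,
\begin{equation}\label{eq:porous}
\nu(\{z\in B(\xi,r):\dist(z,\partial Z)<\lambda r\})\lesssim\lambda^\sigma\nu(B(\xi,r)).
\end{equation}
Indeed, let $\{\xi_i\}$ be a maximal $\lambda r$-separated subset of $\partial Z\cap B(\xi,2r)$. The balls $B(\xi_i,2\lambda r)$ cover the set in question, and the sum of their $\nu$-measures is at most $C(\lambda r)^\sigma\pi(B(\xi,3r))$.

\subsection{The hyperbolic filling as a network}
We use the filling of~\cite{BBS} in the form given in \cite[Section~2.4]{KLS}. Fix $\alpha,\tau>2$ and put $r_j=\alpha^{-j}$. Let $A_0\subset A_1\subset\cdots$, where $A_j$ is a maximal $r_j$-separated subset of $\overline Z$. The vertices are the pairs $x=(\xi_x,|x|)$ with $\xi_x\in A_{|x|}$. We call $|x|$ the level of $x$, put $B_x=B(\xi_x,r_{|x|})$, and denote the only vertex of level $0$ by $o$. Distinct vertices $x,y$ are joined by an edge if $|x|=|y|$ and $B_x\cap B_y\neq\emptyset$, or if their levels differ by one and $\tau B_x\cap\tau B_y\ne\emptyset$. The degrees are bounded, and the balls $B_x$ of any one level have bounded overlap.

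Give each edge unit length, let $h$ be the graph distance from $o$, and put $\eps=\log\alpha$ and $\beta=\eps p(1-\theta)$. The space $X_\eps$ is this graph with the length element $e^{-\eps h}\,ds$. Its measure $\mu_\beta$ equals $\frac12(\nu(B_x)+\nu(B_y))e^{-\beta h}\,ds$ on the edge $[x,y]$. For $u,v\in\cB$,
\[
\cE_T(u,v)=\int_{X_\eps}J(\nabla\overline u)\,\nabla V\,d\mu_\beta,
\]
where $\overline u$ is the extension of $u$ of least $p$-energy and $V\in N^{1,p}(X_\eps,\mu_\beta)$ is any extension of $v$.

We use the following facts from \cite[Theorem~1.1]{BBS} and \cite[Theorem~1.1 and Section~4]{KLS}. The trace operators $T_X:N^{1,p}(X_\eps,\mu_\beta)\to\cB$ and $T_Z:\cB\to\cB_\partial$ are bounded and have bounded linear right inverses. They act on Lipschitz functions by restriction, and Lipschitz functions are dense in $N^{1,p}(X_\eps,\mu_\beta)$. We put $T_\partial=T_Z\circ T_X$.

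Only the values at the vertices matter. Orient the edges, and let $dU(e)$ be the increment of $U$ along $e$. Let $w_e$ be the least value of $\int_e|\nabla U|^p\,d\mu_\beta$ subject to $dU(e)=1$. For either endpoint $x$ of $e$,
\begin{equation}\label{eq:weights}
w_e\simeq\nu(B_x)\,r_{|x|}^{-\theta p},
\end{equation}
with constants independent of $\theta$. Let $\cN$ be the space of functions on the vertices for which
\[
\cE(U):=\sum_ew_e|dU(e)|^p<\infty,
\]
with the norm $\|U\|_{\cN}=|U(o)|+\cE(U)^{1/p}$. We write $\cE(U;\mathsf A)$ for the sum over a set $\mathsf A$ of edges, and $\cE_j(U)$ for the sum over the edges joining the levels $j$ and $j+1$.

For $z\in\overline Z$, let $x_j(z)$ be the vertex of level $j$ whose center is nearest to $z$, ties being broken by a fixed ordering. Then $z\in B_{x_j(z)}$ and $x_{|x|}(\xi_x)=x$. Since $\tau>2$,
\begin{equation}\label{eq:neighbors}
x_j(z')\text{ and }x_{j+1}(z)\text{ are neighbors whenever }d(z,z')\le r_j .
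\end{equation}
Let $e_j(z)$ be the edge from $x_j(z)$ to $x_{j+1}(z)$, and put
\[
\kappa=\alpha^{\theta p-\sigma}>1 .
\]
By \eqref{eq:weights} and the codimension assumption,
\begin{equation}\label{eq:levels}
\int_Z|dU(e_j(z))|^p\,d\nu(z)\lesssim r_j^{\theta p}\cE_j(U),\qquad
\int_{\partial Z}|dU(e_j(\xi))|^p\,d\pi(\xi)\lesssim\kappa^{-j}\cE_j(U).
\end{equation}
If we integrate over a subset, then only the edges that occur on the left are needed on the right.

It follows that $U(x_j(\cdot))$ converges almost everywhere and in $L^p$, with respect to both $\nu$ and $\pi$, and that the limits depend boundedly on $U$. By the density of Lipschitz functions,
\begin{equation}\label{eq:rays}
T_XU(z)=\lim_{j\to\infty}U(x_j(z))\quad\nu\text{-a.e.},\qquad
T_\partial U(\xi)=\lim_{j\to\infty}U(x_j(\xi))\quad\pi\text{-a.e.}
\end{equation}
It also follows that $\sum_{|x|=j}\nu(B_x)|U(x)|^p\lesssim\|U\|_{\cN}^p$. Hence interpolating $U\in\cN$ by the energy minimizer on each edge gives a function in $N^{1,p}(X_\eps,\mu_\beta)$ of energy $\cE(U)$, and every $\overline u$ is of this form. We may therefore regard $T_X$ and $T_\partial$ as bounded operators on $\cN$ with bounded linear right inverses. We let $E:\cB_\partial\to\cN$ be such a right inverse of $T_\partial$. By \eqref{eq:levels} and \eqref{eq:rays},
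\begin{equation}\label{eq:Friedrichs}
\|U\|_{\cN}\lesssim\cE(U)^{1/p}+\|T_\partial U\|_{L^p(\partial Z,\pi)} .
\end{equation}

The distance from a vertex to $\partial Z$ is measured by
\[
\delta(x)=\dist(\xi_x,\partial Z)+r_{|x|}\le2 .
\]
For neighbors $x,y$ we have $|\delta(x)-\delta(y)|\lesssim r_{|x|}$, and so $\delta(x)\simeq\delta(y)$. Moreover,
\begin{equation}\label{eq:delta}
\max\{r_j,\dist(z,\partial Z)\}\le\delta(x_j(z))\le\dist(z,\partial Z)+2r_j .
\end{equation}

\subsection{The Dirichlet problem and differences of solutions}
Put $\cN_0=\ker T_\partial$. Then $u$ solves \eqref{eq:problem} if and only if $u=T_XU$ for some $U\in\cN$ with
\begin{equation}\label{eq:weak}
\sum_ew_eJ(dU)\,dH=G(T_XH)\quad\text{for all }H\in\cN_0,\qquad T_\partial U=f,
\end{equation}
and in that case $U=\overline u$. We call $U$ a solution as well. For every $G\in\cB_0^*$ there is exactly one solution, because $\cE(Ef+H)-pG(T_XH)$ is continuous, strictly convex and, by \eqref{eq:Friedrichs}, coercive on the reflexive space $\cN_0$.

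We use the standard inequalities (compare~\cite{Lind})
\begin{equation}\label{eq:elementary}
\begin{aligned}
(J(a)-J(b))(a-b)&\simeq(|a|+|b|)^{p-2}|a-b|^2,\\
|a+b|^p-|a|^p-pJ(a)b&\simeq(|a|+|b|)^{p-2}b^2 .
\end{aligned}
\end{equation}
Let $\|\cdot\|_p$ be the norm of $\ell^p(w)$. If $b$ and $h$ are functions on the edges with $|b|\le h$, then
\begin{equation}\label{eq:Holder}
\|b\|_p^p\le\sum_ew_eh^{p-2}b^2\quad(p\ge2),\qquad
\|b\|_p^2\le\|h\|_p^{2-p}\sum_ew_eh^{p-2}b^2\quad(p\le2),
\end{equation}
the latter by H\"older's inequality. Terms with $h=0$ are omitted.

For $U,V\in\cN$ we define
\[
\cD_U(V)=\cE(U+V)-\cE(U)-p\sum_ew_eJ(dU)\,dV\simeq\sum_ew_e(|dU|+|dV|)^{p-2}|dV|^2 .
\]
This quantity and its minimizing property below are familiar from the numerical analysis of the $p$-Laplacian, see~\cite{BL}.

\begin{lem}\label{lem:difference}
Let $U_1,U_2$ be solutions with the same $G$, and let $V=U_2-U_1$.
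\begin{enumerate}
\item $V$ is the unique minimizer of $\cD_{U_1}$ in $V+\cN_0$.
\item Let $L\in\R$, and let $\mathcal C$ be a union of connected components of the vertex set $\{V>L\}$. If $(V-L)\mathbf 1_{\mathcal C}$ has zero trace on $\partial Z$, then $\mathcal C$ is empty.
\end{enumerate}
\end{lem}

\begin{proof}
For $H\in\cN_0$, equation \eqref{eq:weak} gives $\cD_{U_1}(V+H)-\cD_{U_1}(V)=\cD_{U_2}(H)$, which is positive unless $H=0$. This proves (1).

For (2), let $H=(V-L)\mathbf 1_{\mathcal C}$. On each edge $dH$ lies between $0$ and $dV$, so $H\in\cN_0$. Therefore $\sum_ew_e(J(dU_2)-J(dU_1))\,dH=0$. Every term with $dH\ne0$ is positive. Hence $H$ is constant, and so $H=0$.
\end{proof}

\section{Stability in the Besov norm}\label{sec:Besov}

The gain over \cite[Proposition~6.3]{KLS} comes from estimating the difference of the fluxes $J(dU_i)$ together with the difference of the gradients.

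\begin{proof}[Proof of Theorem~\ref{thm:Besov}]
Let $U_i=\overline u_i$. Testing \eqref{eq:weak} with $U_i-Ef_i$ and using \eqref{eq:Friedrichs}, we get $\cE(U_i)\lesssim\cE(U_i)^{1/p'}+\cE(U_i)^{1/p}+1$. Hence $\cE(U_i)\lesssim1$. Put
\begin{gather*}
t=\|f_1-f_2\|_{\cB_\partial},\qquad s=\|G_1-G_2\|_*,\qquad V=U_2-U_1,\qquad\Phi=E(f_2-f_1),\\
X=\|dV\|_p,\qquad Y=\|J(dU_2)-J(dU_1)\|_{p'},\qquad D=\sum_ew_e(J(dU_2)-J(dU_1))\,dV .
\end{gather*}
By \eqref{eq:elementary} and \eqref{eq:Holder}, $X^{\max\{p,2\}}\lesssim D$. The inverse of $J$ is $a\mapsto|a|^{p'-2}a$, so the same inequalities with the exponent $p'$ give $Y^{\max\{p',2\}}\lesssim D$.

Now test both equations with $V-\Phi\in\cN_0$ and subtract. This gives
\[
D\lesssim Yt+s(X+t).
\]
We absorb $X$ and $Y$ by Young's inequality. Since $st\le s^2+t^2$ and $s,t\le2$, the result is $D\lesssim t^{\min\{p,2\}}+s^{\min\{p',2\}}$. Consequently
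\begin{equation}\label{eq:gradient}
\cE(U_2-U_1)^{1/p}\lesssim t^\gamma+s^{\min\{1,1/(p-1)\}} .
\end{equation}
The theorem follows from \eqref{eq:Friedrichs} and the boundedness of $T_X$.
\end{proof}

\begin{remark}\label{rem:G}
If $u$ is the solution with data $(0,G)$ and $G\ne0$, then $u\ne0$, and the solution with data $(0,\lambda G)$ is $\lambda^{1/(p-1)}u$. Letting $\lambda\to0$ when $p\ge2$, and $\lambda\to1$ when $p\le2$, shows that the second exponent in \eqref{eq:Besov} is optimal in every space.
\end{remark}

\section{Stability in Lebesgue norms}\label{sec:Lebesgue}

In this section we assume that $\nu(B(z,r))\gtrsim r^Q$. We let $U_1,U_2$ be the solutions with data $(f_1,G)$ and $(f_2,G)$, and keep the notation $t$, $V$, $\Phi$ and $X$ from Section~\ref{sec:Besov}. We may assume that $t>0$. By \eqref{eq:weights}, $w_e\gtrsim r_{|x|}^{Q-\theta p}$ for the edges at $x$. H\"older's inequality along the edges $e_i(\xi_x)$, $i<|x|$, therefore gives
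\begin{equation}\label{eq:Phi}
|\Phi(x)|\lesssim t\Bigl(\sum_{i=0}^{|x|}r_i^{(\theta p-Q)/(p-1)}\Bigr)^{1/p'} .
\end{equation}

In the critical case we argue as follows. If $V$ is large at some vertex, then it is large along a path leading to $\partial Z$. Its boundary values, however, are small on average over many scales, and each of these scales costs a definite amount of energy. The first half of the proof adapts Gehring's oscillation lemma for monotone functions~\cite{Geh}.

\begin{prop}\label{prop:critical}
If $\theta p=Q$, then for every vertex $x$,
\[
|V(x)|\lesssim t^{1/p}X^{1/p'}+t\Bigl(\log\frac3{\delta(x)}\Bigr)^{1/p'} .
\]
\end{prop}

\begin{proof}
By symmetry we may assume that $V(x)>0$. Note that $w_e\gtrsim1$ for all edges. Put $a_i=(\cE_i(V)+\cE_i(\Phi))^{1/p}$, so that $(\sum_ia_i^p)^{1/p}\lesssim X+t$. Fix $j\ge1$ with $r_j\le\delta(x)$.

Let $\mathcal C$ be the component of $\{V>V(x)/2\}$ containing $x$. If $\inf_{\mathcal C}\delta$ were positive, then $(V-V(x)/2)\mathbf 1_{\mathcal C}$ would have zero trace on $\partial Z$ by \eqref{eq:rays} and \eqref{eq:delta}, contrary to Lemma~\ref{lem:difference}. So there is a path in $\mathcal C$ from $x$ to a vertex at which $\delta<r_j/2$.

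For $s\in(r_j/2,r_j)$, let $y_s=(\zeta_s,k_s)$ be the first vertex of this path with $\delta(y_s)<s$. Then $k_s>j$. Comparing $y_s$ with its predecessor gives $|s-\delta(y_s)|\lesssim r_{k_s}$, and hence $|s-\delta(x_i(\zeta_s))|\lesssim r_i$ for $i<k_s$. Thus, for a given edge $e$, the set of $s$ with $k_s>i$ and $e_i(\zeta_s)=e$ has length at most $Cr_i$. We average the inequality
\[
\tfrac12V(x)<V(y_s)\le|V(x_j(\zeta_s))|+\sum_{j\le i<k_s}|dV(e_i(\zeta_s))|
\]
over $s$ and apply H\"older's inequality to each term of the sum. This yields
\begin{equation}\label{eq:Gehring}
V(x)\lesssim\sup_s|V(x_j(\zeta_s))|+\sum_{i\ge j}\alpha^{-(i-j)/p}a_i .
\end{equation}

Next fix $s$, choose $\xi_0\in\partial Z$ with $d(\xi_0,\zeta_s)<r_j$, and let $B=B(\xi_0,r_j)$. For $\xi\in B$, the vertices $x_j(\zeta_s)$ and $x_{j-1}(\xi)$ are neighbors by \eqref{eq:neighbors}. Since $V-\Phi\in\cN_0$, for $\pi$-a.e.\ $\xi\in B$ we have
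\[
|V(x_j(\zeta_s))|\le Ca_{j-1}+|\Phi(x_{j-1}(\xi))|+\sum_{i\ge j-1}|d(V-\Phi)(e_i(\xi))| .
\]
We average over $B$ with respect to $\pi$, using \eqref{eq:levels}, \eqref{eq:Phi} and $\pi(B)\gtrsim r_j^{Q-\sigma}=\kappa^{-j}$. Together with \eqref{eq:Gehring}, this gives
\[
V(x)\lesssim tj^{1/p'}+\sum_{i\ge j-1}\vartheta^{\,i-j}a_i,\qquad\vartheta=\min\{\alpha,\kappa\}^{-1/p}<1 .
\]

Let $j_0\lesssim\log(3/\delta(x))$ be the least admissible $j$. Averaging over $j_0\le j<j_0+N$ and using Young's convolution inequality, we obtain
\[
V(x)\lesssim t(j_0+N)^{1/p'}+N^{-1/p}(X+t).
\]
The choice $N=\lceil1+X/t\rceil$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lebesgue}]
Claim~(1) is contained in Theorem~\ref{thm:Besov}.

For Claim~(2), \eqref{eq:gradient} gives $t^{1/p}X^{1/p'}\lesssim t^{\gamma^*}$. Apply Proposition~\ref{prop:critical} at $x_j(z)$ and let $j\to\infty$, using \eqref{eq:rays} and \eqref{eq:delta}. By \eqref{eq:porous}, the logarithm belongs to $L^q(Z,\nu)$ for every $q<\infty$.

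For Claim~(3), \eqref{eq:Phi} gives $|f_1-f_2|\le Ct$ $\pi$-a.e. Lemma~\ref{lem:difference}(2), applied with $\mathcal C=\{V>Ct\}$, shows that $V\le Ct$. By symmetry $|V|\le Ct$.
\end{proof}

\section{Sharpness on Cantor sets}\label{sec:Cantor}

In this section we prove Theorem~\ref{thm:Cantor}. Here and in Section~\ref{sec:every} it suffices, by homogeneity, to find data of bounded norm with $\|f_1-f_2\|_{\cB_\partial}\lesssim t$.

\subsection{The spaces}
Fix $\tau>2$ and integers $3\le m<n$ such that
\[
\alpha:=n^{1/Q}>\tau\qquad\text{and}\qquad\sigma:=\frac{\log(n/m)}{\log\alpha}<\theta p .
\]
The resulting values of $\sigma$ are dense in $(0,\min\{Q,\theta p\})$. Let $\overline Z=\{1,\dots,n\}^{\N}$, with $d(z,z')=\tau\alpha^{-i}$ if $i\ge1$ is the first place at which $z$ and $z'$ differ. Let $\partial Z=\{1,\dots,m\}^{\N}$ and $Z=\overline Z\setminus\partial Z$. Let $\nu$ and $\pi$ be the uniform product probability measures on $\overline Z$ and $\partial Z$. Then $Z$ is open and dense in $\overline Z$, the measure $\nu$ is Ahlfors $Q$-regular, and $\pi$ is $\sigma$-codimensional.

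Both $B(z,r_j)$ and $B(z,\tau r_j)$ equal the cylinder of length $j$ containing $z$, and $A_j$ has exactly one point in each such cylinder. So the filling is the tree of finite words. For a word $x$, we write $[x]$ for its cylinder and $x^-$ for its parent, and put $dU(x)=U(x)-U(x^-)$. By self-similarity, the edge $[x^-,x]$ has weight equal to a constant times $\rho^{|x|}$, where
\[
\rho=\alpha^{\theta p-Q},\qquad m\rho=\kappa>1 .
\]
We take the constant to be $1$, which only rescales $G$.

Let $\T$ be the subtree of words in the letters $1,\dots,m$. For $x\in\T$, let $Z_x$ be the union of the cylinders $[xi]$ with $i>m$. A function given on $\T$ will be extended to the other words so that its increments vanish off $\T$.

By Lemma~\ref{lem:difference}(1), the difference $V$ of two solutions with the same $G$ has no increments off $\T$. Hence $v=T_XV$ equals $V(x)$ on $Z_x$. Restricting the double integral in the Besov norm to the disjoint sets $Z_x\times Z_{x^-}$, we obtain the first of the two bounds
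\begin{equation}\label{eq:treelower}
\|v\|_{\cB}^p\gtrsim\sum_{x\in\T\setminus\{o\}}\rho^{|x|}|dV(x)|^p=\cE(V),\qquad
\|v\|_{L^1(Z,\nu)}\ge(1-m/n)|V(o)| .
\end{equation}

Solutions are easy to produce. Let $\omega=h\pi+G\nu$ with $h$ and $G$ bounded, and define $U^\omega$ by
\[
U^\omega(o)=0,\qquad\rho^{|x|}J(dU^\omega(x))=\omega([x])\quad\text{for }x\ne o .
\]
Then
\begin{equation}\label{eq:treeenergy}
\cE(U^\omega)=\sum_{x\ne o}\rho^{-|x|/(p-1)}|\omega([x])|^{p'}<\infty .
\end{equation}
By \eqref{eq:rays} and Fubini's theorem, for every $H\in\cN$,
\begin{equation}\label{eq:treeflux}
\sum_{x\ne o}\rho^{|x|}J(dU^\omega)\,dH=\int_{\partial Z}h\,T_\partial H\,d\pi+\int_ZG\,T_XH\,d\nu-\omega(\overline Z)H(o).
\end{equation}
So if $\omega(\overline Z)=0$, then $U^\omega$ is the solution with data $(T_\partial U^\omega,G)$. These data are bounded in $\cB_\partial\times\cB_0^*$ as soon as $\cE(U^\omega)\lesssim1$.

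In each example below we specify $U_1=U^\omega$, a function $\phi$ with $\|\phi\|_{\cB_\partial}\lesssim1$, and a number $t$. We then let $U_2$ be the solution with data $(T_\partial U_1+t\phi,G)$, and write $V=U_2-U_1$ and $\cD=\cD_{U_1}$. The number $\lambda>0$ is a small constant.

\subsection{Lebesgue norms}
Assume that $\theta p\le Q$, that is, $\rho\le1$. We take $G=0$. For $x\in\T$, let $\pi_x$ be the normalized restriction of $\pi$ to $[x]$. Let $y=1^N$ and $y'=2^N$, where $N$ is large, and put
\[
S=\sum_{j=1}^N\rho^j,\qquad A=\cE(U^{\pi_y})^{1/p'},\qquad P=U^{\pi_y/A},\qquad P'=U^{\pi_{y'}/A}.
\]
By \eqref{eq:treeenergy}, $A^{p'}\simeq\sum_{j=1}^N\rho^{-j/(p-1)}$ and $\cE(P)=1$. The increments of $P$ are positive on the subtree $\mathbb S=\{x:\pi_y([x])>0\}$ and vanish elsewhere. The trace of $P$ is constant on $[y]\cap\partial Z$, and \eqref{eq:treeflux} with $H=P$ shows that this constant is $A$. In particular $0\le P\le A$. The same holds for $P'$, with a subtree $\mathbb S'$.

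Define $t$ by
\begin{equation}\label{eq:tN}
S^{1/p}A\,t=\lambda t^\gamma .
\end{equation}
Then $t\to0$ as $N\to\infty$. In both cases below $\phi=A$ on $[y]\cap\partial Z$, so \eqref{eq:treeflux} gives
\begin{equation}\label{eq:drop}
|t-V(o)/A|\le\sum_{x\ne o}\rho^{|x|}|dP|^{p-1}|dV| .
\end{equation}

\emph{Case $p>2$.} Take $\omega=(\pi_y-\pi_{y'})/A$, so that $U_1=P-P'$, and take $\phi=T_\partial(P+P')$. Let $V'=tA$ on $\mathbb S\cup\mathbb S'$ and $V'=t(P+P')$ on the rest of $\T$. Then $T_\partial V'=t\phi$. The increments of $V'$ vanish except on the edges of $\T$ that leave $\mathbb S\cup\mathbb S'$. There are at most $2m$ such edges ending at each of the levels $1,\dots,N$, and no others. On them $dU_1=0$ and $|dV'|\le tA$. By \eqref{eq:drop}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:difference}(1),
\[
|t-V(o)/A|^2\le\sum_{x\ne o}\rho^{|x|}|dP|^{p-2}|dV|^2\lesssim\cD(V)\le\cD(V')\lesssim S(tA)^p=\lambda^pt^2 .
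\]

\emph{Case $p<2$.} Let $c_2=2-m$ and $c_3=\dots=c_m=1$, and take
\[
\omega=S^{-1/p'}\sum_{j=1}^N\rho^j\sum_{i=2}^mc_i\,\pi_{1^{j-1}i},\qquad\phi=T_\partial P .
\]
Now $dU_1=0$ on $\mathbb S$, while $|dU_1|\simeq S^{-1/p}$ on the edges of $\T$ that leave $\mathbb S$. By \eqref{eq:treeenergy}, $\cE(U_1)\simeq1$. Let $V'=tA$ on $\mathbb S$ and $V'=tP$ on the rest of $\T$. By \eqref{eq:drop}, H\"older's inequality and Lemma~\ref{lem:difference}(1),
\[
|t-V(o)/A|^p\le\sum_{x\in\mathbb S\setminus\{o\}}\rho^{|x|}|dV|^p\le\cD(V)\le\cD(V')\lesssim S\cdot S^{(2-p)/p}(tA)^2=\lambda^2t^p .
\]

In both cases $V(o)\ge tA/2$ once $\lambda$ is fixed small enough. If $\theta p<Q$, then $S\simeq1$, and \eqref{eq:tN} gives $tA\simeq t^\gamma$. If $\theta p=Q$, then $S=N$ and $A\simeq N^{1/p'}$. In that case $N\simeq t^{\gamma-1}$, and
\[
tA\simeq t^{1-(1-\gamma)/p'}=t^{\gamma^*}.
\]
In view of \eqref{eq:treelower}, this proves Claims~(2) and~(3) of Theorem~\ref{thm:Cantor}.

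The same examples prove Claim~(1) when $\theta p\le Q$. For $\theta p<Q$ this is immediate. For $\theta p=Q$, Proposition~\ref{prop:critical} at $x=o$ gives $t^{\gamma^*}\lesssim t^{1/p}X^{1/p'}+t$ with $X=\cE(V)^{1/p}$. Hence $X\gtrsim t^\gamma$ for small $t$, and \eqref{eq:treelower} applies.

\subsection{The Besov norm}
The following examples work for every $Q$, and so complete the proof of Claim~(1). Let $c(1)=1-m$ and $c(2)=\dots=c(m)=1$. For $\xi=(\xi_1,\xi_2,\dots)\in\partial Z$, put $\phi(\xi)=c(\xi_1)$. Define
\[
\Lambda_j(V)=\int_{\partial Z}V(x_j(\xi))\,\phi(\xi)\,d\pi(\xi).
\]
Then $\Lambda_0(V)=0$, and $\Lambda_j(V)\to t\int\phi^2\,d\pi$ as $j\to\infty$.

For large $k$, define $t$ by $\kappa^{k/p}t=\lambda t^\gamma$. On $\T$, let $V'(x)=0$ if $|x|<k$, and let $V'(x)$ be the value of $t\phi$ on $[x]$ if $|x|\ge k$. Then $\cD(V)\le\cD(V')$ by Lemma~\ref{lem:difference}(1).

\emph{Case $p<2$.} Take $G=0$ and $d\omega(\xi)=\kappa^{k/p}c(\xi_k)\,d\pi(\xi)$. For $x\in\T$ we have $dU_1(x)=0$ if $|x|<k$, and $|dU_1(x)|\simeq\kappa^{-k/p}$ if $|x|=k$. Also $\cE(U_1)\simeq1$. Hence
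\[
\cD(V')\lesssim\kappa^k\kappa^{k(2-p)/p}t^2=\lambda^2t^p .
\]
By \eqref{eq:levels},
\[
|\Lambda_{k-1}(V)|\lesssim\sum_{j<k}\kappa^{-j/p}\,\cD(V)^{1/p}\lesssim\lambda^{2/p}t .
\]

\emph{Case $p>2$.} Let $b=m/n=\alpha^{-\sigma}$ if $\sigma<\theta p'$, and let $b=1$ otherwise. In either case $\kappa b^{p-2}>1$. Put $I_j=b^j$ for $1\le j<k$, and $I_j=0$ for the other $j\ge0$. Take $\omega=G\nu$, where
\[
G=\frac{m^{-j}(I_j-I_{j+1})}{\nu(Z_x)}\quad\text{on }Z_x,\qquad x\in\T,\ |x|=j .
\]
Then $|G|\lesssim(bn/m)^j$ on $Z_x$, so $G$ is bounded uniformly in $k$ if $\sigma<\theta p'$. For $x\in\T$ of level $j$ we have $\omega([x])=m^{-j}I_j$. In particular $\omega(\overline Z)=0$, and \eqref{eq:treeenergy} gives $\cE(U_1)\lesssim\sum_j\kappa^{-j/(p-1)}\lesssim1$.

On $\T$ we have $dU_1(x)=(b/\kappa)^{|x|/(p-1)}$ for $|x|<k$, and $dU_1(x)=0$ for $|x|\ge k$. Hence $\cD(V')\lesssim\kappa^kt^p=\lambda^pt^2$, and
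\[
|\Lambda_{k-1}(V)|\lesssim\sum_{j=1}^{k-1}\Bigl(m^{-j}\sum_{x\in\T,\,|x|=j}|dV(x)|^2\Bigr)^{1/2}
\lesssim\sum_{j\ge1}(\kappa b^{p-2})^{-j/(2p-2)}\,\cD(V)^{1/2}\lesssim\lambda^{p/2}t .
\]

In both cases we can fix $\lambda$ so that $|\Lambda_{k-1}(V)|\le\frac t2\int\phi^2\,d\pi$. Then \eqref{eq:levels} gives
\[
t\lesssim\sum_{j\ge k-1}|\Lambda_{j+1}(V)-\Lambda_j(V)|\lesssim\kappa^{-k/p}\cE(V)^{1/p}.
\]
By \eqref{eq:treelower}, $\|v\|_{\cB}\gtrsim\kappa^{k/p}t\simeq t^\gamma$. This completes the proof of Theorem~\ref{thm:Cantor}.\qed

\section{Sharpness in arbitrary spaces}\label{sec:every}

We return to a general space, assume that $\partial Z$ has at least two points, and prove Theorem~\ref{thm:every}. Throughout this section $\sigma/p<\theta\le\theta_1:=(1+\sigma/p)/2$. We can no longer make the gradient of a solution vanish on prescribed edges. Instead we show that its energy decays at a rate which does not deteriorate as $\theta\to\sigma/p$, whereas $\kappa\to1$.

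\subsection{Layers and boundary averages}
For an edge $e$, let $\delta(e)$ be the larger of the values of $\delta$ at its endpoints. Put
\[
M_j(U)=\cE\bigl(U;\{e:r_{j+1}<\delta(e)\le r_j\}\bigr),\qquad\wM_j(U)=\sum_{|i-j|\le K}M_i(U).
\]
Here $K$ is a large integer, independent of $\theta$. It is chosen so that $\wM_j$ accounts for all the edges with $\delta(e)\simeq r_j$ that occur below.

Fix a Lipschitz function $\phi$ on $\overline Z$ with $\int\phi\,d\pi=0$ and $\int\phi^2\,d\pi=1$. On the vertices, define
\[
\chi_j=\min\{1,(2-\delta/r_j)_+\},\qquad\Phi_j(x)=\chi_j(x)\,\phi(\xi_x).
\]
Then $T_\partial\Phi_j=\phi$, and $T_X\Phi_j$ vanishes where $\dist(\cdot,\partial Z)\ge2r_j$. The increments of $\chi_j$ and $\Phi_j$ on an edge $e$ at $x$ are at most $Cr_{|x|}/r_j$, and they vanish unless $\delta(e)\lesssim r_j$. The $Cr_j$-neighborhood of $\partial Z$ has $\nu$-measure $\lesssim r_j^\sigma$, so
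\begin{equation}\label{eq:cutoff}
\cE(\Phi_j)\lesssim r_j^\sigma\sum_{l\ge j-C}r_l^{-\theta p}(r_l/r_j)^p\lesssim\kappa^j .
\end{equation}

By \eqref{eq:porous} there is $c_0>0$ such that, for all $\xi\in\partial Z$ and $j\ge0$, the set
\[
D_j(\xi)=\{z\in B(\xi,r_j):\dist(z,\partial Z)\ge c_0r_j\}
\]
carries at least half of the $\nu$-measure of $B(\xi,r_j)$. For $v\in\cB$, put $L_0(v)=0$ and
\[
L_j(v)=\int_{\partial Z}\phi(\xi)\fint_{D_j(\xi)}v\,d\nu\,d\pi(\xi)\quad(j\ge1),\qquad\Gamma_j=L_{j+1}-L_j .
\]
Each $L_j$ is integration against a bounded function on $Z$, and it annihilates the constants.

\begin{lem}\label{lem:averages}
If $V\in\cN$ and $v=T_XV$, then for $j\ge0$,
\[
|\Gamma_j(v)|\lesssim\kappa^{-j/p}\,\wM_j(V)^{1/p},\qquad
\Bigl|L_j(v)-\int_{\partial Z}\phi\,T_Zv\,d\pi\Bigr|\lesssim\kappa^{-j/p}\|v\|_{\cB} .
\]
\end{lem}

\begin{proof}
Let $\Lambda_j=\int V(x_j(\xi))\phi(\xi)\,d\pi(\xi)$, so that $\Lambda_0=0$. By \eqref{eq:levels} and \eqref{eq:delta},
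\[
|\Lambda_{j+1}-\Lambda_j|\lesssim\kappa^{-j/p}\wM_j(V)^{1/p}.
\]
For $j\ge1$ and almost every $z\in D_j(\xi)$,
\[
|v(z)-V(x_j(\xi))|\le|V(x_{j+1}(z))-V(x_j(\xi))|+\sum_{i>j}|dV(e_i(z))| .
\]
By \eqref{eq:neighbors} and \eqref{eq:delta}, each term on the right is the increment along an edge with $\delta(e)\simeq r_j$. Integrate against the measure $\nu(D_j(\xi))^{-1}\mathbf 1_{D_j(\xi)}(z)\,d\nu(z)\,d\pi(\xi)$, whose $z$-marginal is at most $Cr_j^{-\sigma}\nu$. By H\"older's inequality and \eqref{eq:weights},
\[
|L_j(v)-\Lambda_j|\lesssim\sum_{i\ge j}\bigl(r_j^{-\sigma}r_i^{\theta p}\,\wM_j(V)\bigr)^{1/p}\lesssim\kappa^{-j/p}\,\wM_j(V)^{1/p}.
\]
The first estimate follows. For the second, choose $V$ with $\cE(V)\lesssim\|v\|_{\cB}^p$ and use that $\Lambda_j\to\int\phi\,T_Zv\,d\pi$.
\end{proof}

\subsection{Decay of energy}
The next lemma is an application of Widman's hole-filling technique~\cite{Wid}.

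\begin{lem}\label{lem:decay}
There is $\eta>0$, independent of $\theta\in(\sigma/p,\theta_1]$, with the following properties.
\begin{enumerate}
\item If $U=\overline u$, where $u\in\cB$ vanishes on $\{\dist(\cdot,\partial Z)\ge2r_k\}$, then
\[
\wM_j(U)\lesssim\alpha^{-\eta(k-j)}\cE(U)\qquad\text{for }j\le k .
\]
\item If $G=\sum_{i=0}^{k-1}a_i\Gamma_i$ and $U$ minimizes $\cE(U)-pG(T_XU)$ over all of $\cN$, then
\[
\sum_{l\ge j}M_l(U)\lesssim\sum_{i=0}^{k-1}\alpha^{-\eta(j-i)_+}\kappa^{-i/(p-1)}|a_i|^{p'}\qquad\text{for all }j .
\]
\end{enumerate}
\end{lem}

\begin{proof}
In this proof the constants are independent of $\theta$ unless they carry a subscript $\theta$. Fix $j\ge K$. Let $\cW$ be the set of endpoints of the edges on which $\chi_j$ does not vanish identically. Let $\mathsf A$ be the set of those of these edges for which $\delta(e)>r_j$, and let $\cW'$ be the set of endpoints of the edges in $\mathsf A$. Then $\delta\simeq r_j$ on $\cW'$, and $\delta\le r_{j'}$ on $\cW$ for some $j'=j-C\ge0$. For $x\in\cW$, put
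\[
\hat x=x_{j'}(\xi_x),\qquad\widetilde w_x=\nu(B_x)\,r_{|x|}^{-\theta p}(r_{|x|}/r_j)^p ,
\]
and let $\mathcal Y=\{\hat x:x\in\cW\}$. For every function $H$ on $\cW$, the product rule gives
\begin{equation}\label{eq:product}
\cE(\chi_jH;\mathsf A)\lesssim\cE(H;\mathsf A)+\sum_{x\in\cW'}\widetilde w_x|H(x)|^p .
\end{equation}

For $y\in\mathcal Y$, let $\osc(y)$ be the maximum of $|U(y)-U(y')|$ over the vertices $y'$ of level $j'$ with $d(\xi_y,\xi_{y'})\le Cr_{j'}$, where $C$ is a sufficiently large constant. We claim that
\begin{gather}
\sum_{x\in\cW,\ \hat x=y}\widetilde w_x\lesssim\nu(B_y)\,r_j^{-\theta p},\qquad
\sum_{y\in\mathcal Y}\nu(B_y)\,r_j^{-\theta p}\osc(y)^p\lesssim\wM_j(U),\label{eq:horizontal}\\
\sum_{x\in\cW'}\widetilde w_x|U(x)-U(\hat x)|^p\lesssim\wM_j(U).\label{eq:vertical}
\end{gather}
The first bound follows by summing over each level, and then summing a geometric series of ratio $\alpha^{-p(1-\theta)}\le\alpha^{-p(1-\theta_1)}$. The second holds because, by \eqref{eq:neighbors}, $y$ and $y'$ are joined by a path of bounded length, on which $\delta\simeq r_j$.

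For \eqref{eq:vertical}, join $\hat x$ to $x\in\cW'$ by the edges $e_i(\xi_x)$, $j'\le i<|x|$. On these edges $\delta\simeq r_j$, by \eqref{eq:delta}. For a fixed edge $e$ and a fixed level $l>i$, the sum of $\nu(B_x)$ over the $x$ with $|x|=l$ and $e_i(\xi_x)=e$ is at most $Cr_i^{\theta p}w_e$. By Minkowski's inequality, and since $\theta>\sigma/p$,
\[
\Bigl(\sum_{x\in\cW',\,|x|=l}\nu(B_x)|U(x)-U(\hat x)|^p\Bigr)^{1/p}\lesssim\sum_{i\ge j'}r_i^\theta\,\wM_j(U)^{1/p}\lesssim r_j^\theta\,\wM_j(U)^{1/p}.
\]
Multiplying the $p$-th power by $r_l^{-\theta p}(r_l/r_j)^p$ and summing over $l$ gives \eqref{eq:vertical}.

\emph{Proof of (1).} Let $K\le j\le k-K$. For each $y\in\mathcal Y$ choose $\xi\in\partial Z$ with $d(\xi,\xi_y)\le2r_{j'}$. The sets $D_{j'}(\xi)$ so obtained have bounded overlap and have measure comparable to $\nu(B_y)$, and $u$ vanishes on them. So for almost every $z\in D_{j'}(\xi)$,
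\[
|U(y)|\le\osc(y)+\sum_{i\ge j'}|dU(e_i(z))| .
\]
Integrating and using \eqref{eq:levels} and \eqref{eq:horizontal}, we get $\sum_{y\in\mathcal Y}\nu(B_y)r_j^{-\theta p}|U(y)|^p\lesssim\wM_j(U)$.

The function $\chi_jU$ has the same trace on $\overline Z$ as $U$, and it agrees with $U$ on the edges with $\delta(e)\le r_j$. By minimality and \eqref{eq:product}--\eqref{eq:vertical},
\[
S_j':=\sum_{i<j}M_i(U)\le\cE(\chi_jU;\mathsf A)\le C_0\wM_j(U).
\]
Since $\wM_j(U)=S'_{j+K+1}-S'_{j-K}$, it follows that $S'_{j-K}\le\frac{C_0}{1+C_0}S'_{j+K+1}$. Iteration gives (1).

\emph{Proof of (2).} Put
\[
S_j=\sum_{l\ge j}M_l(U),\qquad R_j=\sum_{\max\{j,0\}\le i<k}\kappa^{-i/(p-1)}|a_i|^{p'} .
\]
Comparing $U$ with $0$ and using Lemma~\ref{lem:averages}, we get $\cE(U)\le C_\theta R_0$.

Let $j\ge K$. Let $\{\varphi_y\}_{|y|=j'}$ be a $C/r_j$-Lipschitz partition of unity on $\overline Z$ subordinate to the balls $2B_y$, and put $P(x)=\sum_y\varphi_y(\xi_x)U(y)$. For neighbors $x,x'\in\cW$,
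\[
|P(x)-U(\hat x)|\le\osc(\hat x),\qquad|P(x)-P(x')|\lesssim(r_{|x|}/r_j)\osc(\hat x).
\]
Let $H=\chi_j(P-U)$. Then $U+H=P$ on the edges with $\delta(e)\le r_j$, and $H$ vanishes on every edge that is neither of this kind nor in $\mathsf A$. Hence \eqref{eq:product}--\eqref{eq:vertical} give
\[
\cE(U+H)-\cE(U)\le C\wM_j(U)-S_j,\qquad\cE(H)\le C\bigl(S_j+\wM_j(U)\bigr).
\]
The trace $T_XH$ vanishes where $\dist(\cdot,\partial Z)\ge2r_j$, so $\Gamma_i(T_XH)=0$ for $i<j-K$. By Lemma~\ref{lem:averages} and H\"older's inequality,
\[
|G(T_XH)|\le C_\theta R_{j-K}^{1/p'}\,\cE(H)^{1/p}.
\]
Minimality and Young's inequality now give $S_j\le C_0\wM_j(U)+C_\theta R_{j-K}$. Therefore
\[
S_{j+K+1}\le\frac{C_0}{1+C_0}\,S_{j-K}+C_\theta R_{j-K} .
\]
By iteration, $S_j\le C_\theta\sum_{l=0}^j\alpha^{-\eta(j-l)}R_l$ for $j\ge0$, where $\eta$ depends only on $C_0$, $K$ and $\alpha$. Interchanging the order of summation gives (2).
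\end{proof}

\subsection{Proof of Theorem~\ref{thm:every}}
Choose $\theta_0\in(\sigma/p,\theta_1]$ with $\theta_0p-\sigma\le\eta|p-2|/2$. For $\sigma/p<\theta<\theta_0$ we then have
\begin{equation}\label{eq:q}
q:=\bigl(\kappa\,\alpha^{-\eta|p-2|/2}\bigr)^{1/p}<1 .
\end{equation}
For each large $k$ we will construct a solution $U_1$, with data $(f_1,G)$ bounded independently of $k$, and a number $t$ that tends to $0$ as $k\to\infty$. We let $U_2$ be the solution with data $(f_1+t\phi,G)$, and put $V=U_2-U_1$, $v=T_XV$ and $\cD=\cD_{U_1}$. Since $\int\phi\,T_Zv\,d\pi=t$, Lemma~\ref{lem:averages} shows that
\begin{equation}\label{eq:criterion}
\|v\|_{\cB}\gtrsim\kappa^{j/p}\,t\qquad\text{whenever }|L_j(v)|\le t/2 .
\end{equation}

\medskip
\emph{Case $p<2$.} Let $U_1=\overline u$, where $u=\kappa^{-k/p}T_X\Phi_k$, and let $G=\cE_T(u,\cdot)$. Then $f_1=\kappa^{-k/p}\phi$. By \eqref{eq:cutoff}, $\cE(U_1)\lesssim1$, so the data are bounded.

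Define $t$ by $\kappa^{k/p}t=\lambda t^\gamma$, with $\lambda$ a small constant. The function $\kappa^{k/p}t\,U_1$ has trace $t\phi$ on $\partial Z$, so Lemma~\ref{lem:difference}(1) gives
\[
\cD(V)\le\cD(\kappa^{k/p}t\,U_1)\lesssim\kappa^{2k/p}t^2=\lambda^2t^p .
\]
Applying \eqref{eq:Holder} on the edges counted in $\wM_j$, with $h=|dU_1|+|dV|$, we get
\[
\wM_j(V)^{1/p}\lesssim\cD(V)^{1/p}+\cD(V)^{1/2}\,\wM_j(U_1)^{(2-p)/(2p)} .
\]
Hence, by Lemma~\ref{lem:averages} and Lemma~\ref{lem:decay}(1), for $0\le\ell\le k$,
\[
|L_{k-\ell}(v)|\le\sum_{j<k-\ell}|\Gamma_j(v)|\lesssim\sum_{j<k-\ell}\bigl(\kappa^{-j/p}\lambda^{2/p}+q^{k-j}\bigr)t\lesssim(\lambda^{2/p}+q^\ell)\,t .
\]
Fix $\lambda$ small and $\ell$ large, independently of $k$, so that $|L_{k-\ell}(v)|\le t/2$. Then \eqref{eq:criterion} gives $\|v\|_{\cB}\gtrsim\kappa^{k/p}t\simeq t^\gamma$. In this case, therefore, $\gamma$ is attained.

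\medskip
\emph{Case $p>2$.} Put
\[
b=\kappa^{-1/(p-2)},\qquad\ell=\lceil\sqrt k\,\rceil,\qquad t=\bigl(k^4\kappa^{k+\ell}\bigr)^{-1/(p-2)},\qquad I=t/k^2\le b^k .
\]
For $a=(a_0,\dots,a_{k-1})\in\R^k$, let $G_a=\sum_{j<k}a_j\Gamma_j$ and
\[
\cF(a)=\max_{U\in\cN}\bigl\{pG_a(T_XU)-\cE(U)\bigr\}.
\]
Since $G_a$ annihilates the constants, the maximum is attained at a unique $U_a$ with $U_a(o)=0$. This function satisfies the identity in \eqref{eq:weak} for every $H\in\cN$. In particular, it is the solution with data $(T_\partial U_a,G_a)$.

Suppose that $|a_j|\le2b^j$ for all $j$. We have $\kappa^{-1/(p-1)}b^{p'}=b^2$, and \eqref{eq:q} says that $\alpha^{-\eta}<b^2$. So Lemma~\ref{lem:decay}(2) yields
\begin{equation}\label{eq:profile}
\sum_{l\ge j}M_l(U_a)\lesssim
\begin{cases}
b^{2j},&j\le k,\\
b^{2k}\alpha^{-\eta(j-k)},&j\ge k .
\end{cases}
\end{equation}
In particular, the data of $U_a$ are bounded. Also, by Lemma~\ref{lem:averages},
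\[
|\Gamma_j(T_XU_a)|\lesssim\kappa^{-j/p}b^{2j/p}=b^j\qquad\text{for }j<k .
\]

We now choose $a$ so that the gradient of $U_a$ is large enough to conduct between consecutive layers. The function $\cF$ is convex, and $(p\,\Gamma_j(T_XU_a))_j$ is a subgradient of $\cF$ at $a$. So on the box $\prod_j[-2b^j,2b^j]$, it is $Cb^j$-Lipschitz in the variable $a_j$. With $\mathbf e_j$ the coordinate vectors, put
\[
\Delta_j(a)=\cF(a+I\mathbf e_j)+\cF(a-I\mathbf e_j)-2\cF(a)\ge0 .
\]
For a convex function of one variable, the second difference with step $I$ is the convolution of its second derivative with $(I-|\cdot|)_+$. Hence the integral of $\Delta_j$ over $0\le a_j\le b^j$ is at most $CI^2b^j$. Averaging over $\prod_j[0,b^j]$, we find a point $a$ of this box with
\[
\sum_{j<k}\Delta_j(a)\lesssim kI^2 .
\]
We take $U_1=U_a$ and $G=G_a$ for this $a$.

By the equation for $U_1$, we have $\cE(U_1+V)=\cE(U_1)+pG(v)+\cD(V)$. Use $U_1+V$ as a competitor for one of the two values $\cF(a\pm I\mathbf e_j)$, use $U_1$ for the other, and add. With the appropriate choice of sign, this gives
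\begin{equation}\label{eq:conduction}
pI\,|\Gamma_j(v)|\le\cD(V)+\Delta_j(a).
\end{equation}

On the other hand, $t\Phi_{k+\ell}$ has trace $t\phi$ on $\partial Z$, and its increments vanish unless $\delta(e)\lesssim r_{k+\ell}$. By Lemma~\ref{lem:difference}(1), H\"older's inequality, \eqref{eq:cutoff} and \eqref{eq:profile},
\begin{align*}
\cD(V)\le\cD(t\Phi_{k+\ell})&\lesssim t^2\bigl(b^{2k}\alpha^{-\eta\ell}\bigr)^{1-2/p}\kappa^{2(k+\ell)/p}+t^p\kappa^{k+\ell}\\
&=t^2\bigl(q^{2\ell}+k^{-4}\bigr)\lesssim t^2k^{-4}=I^2 .
\end{align*}
Summing \eqref{eq:conduction} over $j<k$, we obtain $|L_k(v)|\lesssim kI=t/k$. For large $k$, \eqref{eq:criterion} therefore gives
\[
\|v\|_{\cB}\gtrsim\kappa^{k/p}\,t=k^{-4/p}\kappa^{-\ell/p}\,t^{2/p} .
\]
Since $\log(1/t)\simeq k$, the right-hand side is $t^{\gamma+o(1)}$ as $k\to\infty$. So no exponent larger than $\gamma$ is possible in \eqref{eq:Besov}, and the proof is complete.\qed

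\end{document}
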